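# Time-Shifted Synchronisation in Nonlinear Axion-Josephson Junction Systems at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an undamped Josephson junction that is capacitively coupled to an axion field of the same frequency. Yan and Beck showed that, in the linearised equations and for a countable set of couplings, the two phase angles copy each other with a time delay. We prove that the full nonlinear system has infinitely many such synchronised orbits, for every nonzero coupling with positive kinetic energy and on every positive energy level except the maximum of the potential. Below that maximum we obtain all frequency ratios of the required parity in an explicit interval, which always contains the linear ratio. We also prove that closed cardioid orbits occur at infinitely many couplings, with asymptotic ratio $e^{2\pi}$.

## 1. Introduction

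The misalignment angle $\theta$ of an axion field and the phase difference $\varphi$ of a Josephson junction both obey pendulum equations. Beck [1] proposed a detection scheme in which the two angles are coupled capacitively. Without dissipation, and with equal frequencies, the model reads

$$
\ddot\varphi+\sin\varphi=c(\ddot\theta-\ddot\varphi),\qquad \ddot\theta+\sin\theta=c(\ddot\varphi-\ddot\theta). \tag{1}
$$

It conserves the energy

$$
E=\tfrac12\dot\varphi^2+\tfrac12\dot\theta^2+\tfrac c2(\dot\varphi-\dot\theta)^2+2-\cos\varphi-\cos\theta ,
$$

whose kinetic part is positive definite exactly when $c>-1/2$.

For a detector, one wants to know whether the junction can reproduce the motion of the axion. We call a solution *synchronised* with delay $\tau>0$ if

$$
\varphi(t+\tau)=\theta(t),\qquad \theta(t+\tau)=\varphi(t)\pmod{2\pi}\qquad\text{for all }t. \tag{2}
$$

Yan and Beck [2] proved that (2) holds for the linearisation of (1) when the ratio $(1+2c)^{-1/2}$ of the two normal frequencies equals $(2j-1)/(2n)$, with positive integers $j,n$. Their result is confined to infinitesimal amplitudes and to a set of couplings of measure zero. Our main result removes both restrictions. Put $x=(\varphi+\theta)/2$ and $y=(\varphi-\theta)/2$.

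**Theorem 1.** *Let $c>-1/2$ and $c\ne0$.*

*(a) For each $0<E<4$, the open interval $I(c,E)$ defined in (8) contains $(1+2c)^{-1/2}$. Whenever $(2j-1)/(2n)\in I(c,E)$, system (1) has a synchronised solution of energy $E$ with $\varphi(0)=\theta(0)=0$ and*

$$
x(t+\tau)=x(t),\qquad y(t+\tau)=-y(t), \tag{3}
$$

*such that $x$ has exactly $2n$ zeros and $y$ has exactly $2j-1$ zeros in $[0,\tau)$.*

*(b) Every energy level with $E>0$, $E\neq4$ carries infinitely many synchronised orbits, distinct modulo time translations and shifts of the angles by $2\pi$.*

The condition $c\neq0$ is necessary. For uncoupled pendula, (2) forces equal energies and a lag of zero or half a period, which leaves finitely many orbits on each level.

Later work on this model has treated noise-driven switching [3]. We know of no earlier result like Theorem 1 for the nonlinear equations. Time-shifted solutions are known for damped, driven junction arrays [4], and branches of symmetric solutions are known for pendula coupled through their positions [5].

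The closest general result is the Poincaré–Birkhoff theorem of Hryniewicz, Momin and Salomão [6]. It gives infinitely many periodic orbits on a tight three-sphere if two linked orbits satisfy a non-resonance condition. Criteria for this condition near an equilibrium are given in [7]. That theorem does not assert the symmetry (2), and our energy surfaces are spheres only for $E<2$. We therefore prove the non-resonance condition for all $c\ne0$ and $0<E<4$, and then give a direct existence proof.

This proof combines two established tools: the free-period action [8], and parabolic flows that control the number of zeros [9,10,11]. Those tools are due to the cited authors.

The paper is organized as follows. Section 2 records the symmetries of (1) and treats the cardioid orbits found numerically in [2]. Section 3 determines the interval of frequency ratios. Sections 4 and 5 prove Theorem 1 for $E<4$ and $E>4$, respectively. Section 6 concludes.

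## 2. Closed cardioid orbits as a function of the coupling strength $c$

### 2.1. Equations and symmetries

With $m=1+2c$, system (1) becomes

$$
\ddot x+\sin x\cos y=0,\qquad m\ddot y+\cos x\sin y=0. \tag{4}
$$

We write this as $\ddot q+F(q)=0$, where $q=(x,y)$, and we use the norm $|q|^2=x^2+my^2$. Then $E=|\dot q|^2+V(q)$, with $V=2-2\cos x\cos y$ and $\nabla V=2F$.

The critical points of $V$ are of two kinds. Those with $x,y\in\pi\mathbb Z$ have $V=0$ or $4$. Those with $x,y\in\frac\pi2+\pi\mathbb Z$ are saddles with $V=2$.

The potential is invariant under point reflection in every critical point, and under reflection in the lines $x\in\pi\mathbb Z$ and $y\in\pi\mathbb Z$. Time reversal and uniqueness of solutions give two rules.

- **(R1)** If $q(t_0)$ is a critical point of $V$, then $q(t_0+t)=2q(t_0)-q(t_0-t)$.
- **(R2)** If $x(t_0)\in\pi\mathbb Z$ and $\dot y(t_0)=0$, then $x(t_0+t)=2x(t_0)-x(t_0-t)$ and $y(t_0+t)=y(t_0-t)$.

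### 2.2. A geometric sequence of couplings

For the initial data $(\varphi,\dot\varphi,\theta,\dot\theta)=(0,2,0,0)$, Yan and Beck observed that the axion portrait turns inside out as $c$ varies, passing through a single cusped curve, the "cardioid". They call this an eversion.

We call $c>0$ a *closing coupling* if, for these data, $\varphi$ is increasing and the motion repeats after one turn of $\varphi$. The axion portrait is then a closed curve. It has a cusp at the origin, because $(\theta,\dot\theta)\sim-\frac cm(t^3/3,\,t^2)$ as $t\to0$.

Define $Z$ and $\delta\in(-\pi/2,\pi/2)$ by

$$
Z=-2+4\sum_{r=0}^\infty\frac{(-1)^r}{1+(2r+1)^2}+\frac{i\pi}{\cosh(\pi/2)}=|Z|e^{i(\pi/2+\delta)}.
$$

**Theorem 2.** *For all large integers $l$ there is a closing coupling $c_l$, and*

$$
c_l=16\,e^{2\delta}\,e^{-(2l+1)\pi}\,(1+o(1)). \tag{5}
$$

*Conversely, as $c\to0^+$, every closing coupling has the form (5) for some $l$.*

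*Proof.* With $\varepsilon=c/m$, system (1) reads

$$
\ddot\varphi=-(1-\varepsilon)\sin\varphi-\varepsilon\sin\theta,\qquad \ddot\theta=-(1-\varepsilon)\sin\theta-\varepsilon\sin\varphi .
$$

Put $h=\dot\varphi^2-4(1-\varepsilon)\cos^2(\varphi/2)$. Then $h(0)=4\varepsilon$ and $\dot h=-2\varepsilon\dot\varphi\sin\theta$.

Consider the maximal initial time interval on which $\varphi\le\pi$ and $h\ge2\varepsilon$. On it, $\dot\varphi\ge\sqrt{2\varepsilon}$ and $\dot\varphi\ge2\sqrt{1-\varepsilon}\cos(\varphi/2)$. The second bound gives $\int\sin\varphi\,dt\le2/\sqrt{1-\varepsilon}$.

The quantity $[\dot\theta^2+4(1-\varepsilon)\sin^2(\theta/2)]^{1/2}$ grows at a rate of at most $\varepsilon\sin\varphi$. Hence $\theta=O(\varepsilon)$, and then $h=4\varepsilon+O(\varepsilon^2)$. For small $c$ the interval therefore ends at a time $t_*$ with $\varphi(t_*)=\pi$. This time depends continuously on $c$, since $\dot\varphi(t_*)>0$.

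The estimate of $h$ gives $\dot\varphi^2=4[1-(1-\varepsilon)\sin^2(\varphi/2)](1+O(\varepsilon))$. With $K$ the complete elliptic integral,

$$
t_*=(1+O(\varepsilon))K(\sqrt{1-\varepsilon})=\tfrac12\log(16/c)+o(1).
$$

As $c\to0$, $\varphi$ converges pointwise to the separatrix solution $\varphi_0$, for which $\dot\varphi_0=2\operatorname{sech}t$. On $[0,t_*]$ we have $\varphi(t)\ge\varphi_0(\sqrt{1-\varepsilon}\,t)$, so $0\le\sin\varphi\le4e^{-t/2}$. By dominated convergence,

$$
-\int_0^{t_*}e^{-it}\sin\varphi\,dt\;\longrightarrow\;\int_0^\infty e^{-it}\ddot\varphi_0\,dt=-2+2i\int_0^\infty e^{-it}\operatorname{sech}t\,dt=Z .
$$

Since $\ddot\theta+\theta=-\varepsilon\sin\varphi+O(\varepsilon^2)$, variation of constants yields

$$
\theta(t_*)/c=\operatorname{Im}(Ze^{it_*})+o(1)=|Z|\cos\!\big(\tfrac12\log(16/c)+\delta\big)+o(1). \tag{6}
$$

If $\theta(t_*)=0$, then (R1) at $t=0$ and $t=t_*$ shows that $c$ is closing, with period $2t_*$. Conversely, the solution is odd in $t$, so a closing solution passes through $(\varphi,\theta)=(\pi,0)$ after half a period. Thus the small closing couplings are exactly the zeros of (6). The intermediate value theorem finishes the proof. ∎

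Summing the series gives $\delta\approx0.2326$. For $l=1$ and $l=2$, the leading term of (5) equals $2.056\times10^{-3}$ and $3.84\times10^{-6}$. The values found numerically in [2] are $2.0545\times10^{-3}$ and $3.85\times10^{-6}$. The formula predicts the next cardioid near $7.17\times10^{-9}$.

## 3. The range of frequency ratios at finite amplitude

Fix $0<E<4$. Put $k=\sqrt E/2$ and $K=K(k)$, and take all Jacobi functions with modulus $k$. Let $\psi$ be the pendulum oscillation given by $\sin(\psi/2)=k\operatorname{sn}t$. System (4) has the in-phase mode $(\psi(t),0)$ and the anti-phase mode $(0,\psi(t/\sqrt m))$, both of energy $E$.

Small transverse perturbations of these modes obey the Lamé equation

$$
\ddot\eta+\lambda Q(t)\eta=0,\qquad Q=\cos\psi=2\operatorname{dn}^2t-1. \tag{7}
$$

For the in-phase mode $\lambda=1/m$. For the anti-phase mode $\lambda=m$, after rescaling time.

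Let $\rho(\lambda)$ be the mean number of zeros of a nonzero real solution of (7) per period $2K$. With the convention $1/0=\infty$, define

$$
I(c,E)=\Big(\rho(1/m),\ \frac1{\rho(m)}\Big). \tag{8}
$$

The next lemma shows that this interval contains $m^{-1/2}$ whenever $c\neq0$. It is related to eigenvalue-ratio bounds for strings with positive single-barrier density [12]. Here, however, the density $Q$ changes sign when $E>2$.

**Lemma 1.** *For all $0<k<1$ and all $\lambda>0$ with $\lambda\ne1$, we have $\rho(\lambda)<\sqrt\lambda$.*

*Proof.* We use two standard facts of Floquet theory: $\rho$ is continuous, and it is an integer exactly when the Floquet multipliers are real. Sturm–Picone comparison for $\lambda^{-1}\ddot\eta+Q\eta=0$ shows that $\rho$ is nondecreasing. Also $\rho(1)=1$, because $\operatorname{cn}t$ solves (7) for $\lambda=1$.

*Step 1: $\rho(\lambda)/\sqrt\lambda$ is strictly increasing on every interval where $\rho\notin\mathbb Z$.*

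On such an interval there is a Floquet solution $we^{i\Theta}$, smooth in $\lambda$, with $w>0$ of period $2K$ and $w^2\dot\Theta=1$. Its amplitude satisfies the classical Ermakov equation. With all integrals taken over one period,

$$
\ddot w+\lambda Qw=w^{-3},\qquad \pi\rho=\int w^{-2}.
$$

Multiplying the equation by $w$ and integrating gives $\lambda\int Qw^2=\pi\rho+\int\dot w^2$. Differentiating the equation in $\lambda$ first, and then doing the same, gives

$$
\int Qw^2=-4\int w^{-3}\partial_\lambda w=2\pi\rho'.
$$

Since $w$ is not constant, $2\lambda\rho'>\rho$, as claimed.

*Step 2: $\lambda\ge2$.*

Put $D=\operatorname{dn}^2t\le1$ and $\gamma=\lambda/\sqrt{\lambda-k^2}$. The function $w=1/\operatorname{dn}t$ satisfies $\ddot w/w=2-k^2-2(1-k^2)/D\le k^2$. Hence $w\cos(\gamma\int_0^tD)$ solves $\ddot\eta+P\eta=0$ with

$$
P=\gamma^2D^2-\ddot w/w\ \ge\ \gamma^2D^2-k^2=\lambda Q+(\gamma D-\lambda/\gamma)^2\ \ge\ \lambda Q .
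$$

Sturm comparison and the Cauchy–Schwarz inequality give

$$
\rho(\lambda)\le\frac\gamma\pi\int_0^{2K}D\,dt=\frac\gamma\pi\int_0^\pi\sqrt{1-k^2\sin^2\phi}\,d\phi<\gamma\sqrt{1-k^2/2}\le\sqrt\lambda .
$$

The last inequality is equivalent to $\lambda\ge2$.

*Step 3: $1<\lambda<2$.*

If $\rho(\lambda)=1$, the claim is clear. Otherwise $1<\rho<\sqrt2$ on $[\lambda,2]$. Steps 1 and 2 then give $\rho(\lambda)/\sqrt\lambda<\rho(2)/\sqrt2<1$.

*Step 4: $0<\lambda<1$.*

We first show that $\rho(\lambda)<1$. Otherwise $\rho(\lambda)=1$, and a real Floquet solution $\eta$ has consecutive zeros $t_0\in[-K,K)$ and $t_0+2K$. Between these zeros,

$$
\int(\dot\eta^2-Q\eta^2)=(1-\lambda^{-1})\int\dot\eta^2<0.
$$

By Jacobi's criterion, the solution for $\lambda=1$ that vanishes at $t_0$ must vanish again in $(t_0,t_0+2K)$.

If $t_0=-K$, that solution is $\operatorname{cn}t$, which has no such zero. Otherwise it is $(G(t)-G(t_0))\operatorname{cn}t$, where

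$$
G(t)=\frac{\operatorname{sn}t\operatorname{dn}t}{\operatorname{cn}t}-k^2\int_0^t\operatorname{cn}^2,\qquad \dot G=\frac{1-k^2}{\operatorname{cn}^2t}.
$$

This solution is positive on $(t_0,K]$. It is also positive on $(K,t_0+2K]$, where $\operatorname{cn}t<0$ and $G(t)\le G(t_0+2K)<G(t_0)$. This is a contradiction.

So either $\rho(\lambda)=0$, or $0<\rho<1$ on $[\lambda,1)$. In the second case, Step 1 gives $\rho(\lambda)/\sqrt\lambda<\rho(1)=1$. ∎

## 4. Synchronised solutions for large oscillations

In this section $0<E<4$ and $(2j-1)/(2n)\in I(c,E)$. We look for a solution of (4) of energy $E$ such that, for some $T>0$,

$$
x(0)=y(0)=0,\qquad x(T)=\dot y(T)=0. \tag{9}
$$

By (R1) and (R2), it satisfies (3), and hence (2), with $\tau=2T$.

### 4.1. The action and its parabolic flow

Put $u=t/T$, and let $H$ be the space of $q\in H^1([0,1],\mathbb R^2)$ with $x(0)=x(1)=y(0)=0$. Primes denote derivatives in $u$, and dots denote derivatives in $t$. On $H\times(0,\infty)$ define

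$$
\mathcal A(q,T)=\int_0^T\big(|\dot q|^2+E-V\big)\,dt,\qquad g(q,T)=-T\partial_T\mathcal A=\int_0^T\big(|\dot q|^2+V-E\big)\,dt.
$$

We deform $(q,T)$ in an auxiliary time $s$ by

$$
\partial_sq=q''+T^2F(q),\qquad \partial_s\log T=\tanh g, \tag{10}
$$

with the boundary conditions (9).

This is a semilinear parabolic system. Since $F$ is bounded and $|\partial_s\log T|\le1$, it defines a global continuous semiflow $\Phi^s$ on $H\times(0,\infty)$. For $s>0$ the solutions are classical and depend continuously on the data in the $C^1$ norm [13, Ch. 3]. The flow commutes with $x\mapsto-x$ and with $y\mapsto-y$. Integration by parts gives

$$
\frac{d\mathcal A}{ds}=-2T^2\int_0^T|\ddot q+F(q)|^2\,dt-g\tanh g\le0. \tag{11}
$$

Extend $x$ and $y$ to the circle $\mathbb R/4\mathbb Z$, with both odd about $u=0$, and with $x$ odd and $y$ even about $u=1$. Let $z(f)$ be the number of zeros of $f$ on this circle. Theorem 1(a) asks for a solution of (4), (9) with

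$$
z(x)=4n,\qquad z(y)=4j-2. \tag{12}
$$

Each of $x$ and $y$ solves a scalar equation $\partial_sf=f''+a(s,u)f$ with locally bounded $a$. For $x$, for instance, $a=T^2\cos y\,(\sin x)/x$. The Sturm–Angenent theorem [14] states that, for continuous initial data $f\not\equiv0$, the number $z(f)$ is finite for $s>0$ and nonincreasing for $s\ge0$. In particular, a nonzero component never becomes identically zero.

### 4.2. A barrier above the two normal modes

We must prevent the flow from converging to a normal mode. The in-phase mode satisfies (9) and $z(x)=4n$ for $T=T_+:=2nK$. The anti-phase mode satisfies (9) and $z(y)=4j-2$ for $T=T_-:=(2j-1)K\sqrt m$. Let $A_+$ and $A_-$ be their actions, both of which are positive. We write $\|\cdot\|$ for the supremum norm.

**Lemma 2.** *For either sign there are $\mu>0$ and points $0<u_1<\dots<u_{n-1}<1$ and $0<\tilde u_1<\dots<\tilde u_{j-1}<1$ such that*

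$$
\mathcal N_\pm=\{(q,T):\ T=T_\pm,\ \ x(u_i)=0,\ \ y(\tilde u_i)=0\ \text{ for all }i,\ \ \|y\|=\mu\|x\|\}
$$

*satisfies $\inf_{\mathcal N_\pm}\mathcal A>A_\pm$.*

*Proof.* We first take $T=T_+$ and $u_i=i/n$. Split the action as

$$
\mathcal A=\mathcal A_0(x)+\mathcal R,\qquad \mathcal R=\int_0^T\big(m\dot y^2-2\cos x\,(1-\cos y)\big)\,dt,
$$

where $\mathcal A_0(x)$ is the action of $(x,0)$.

Minimise $\mathcal A_0$ subject to $x(u_i)=0$. This splits into $n$ Dirichlet problems on time intervals of length $2K$. On each interval a minimiser exists, and it is nonzero because $2K>\pi$. It has no interior zero, because its absolute value is also a minimiser and must be smooth. It is therefore half a pendulum oscillation.

The pendulum period is strictly increasing in the amplitude. So the minimisers are exactly the functions with $|x|=|\psi|$, and the minimum is $A_+$.

Next let $\nu$ be the $j$th eigenvalue of

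$$
-m\ddot\eta-Q\eta=\nu\eta,\qquad \eta(0)=\dot\eta(T)=0.
$$

Since $Q$ is even about $0$ and about $T$, the eigenfunction extends by reflection to a solution on $\mathbb R$. This solution has on average $(2j-1)/(2n)$ zeros per period $2K$. If $\nu\le0$, Sturm comparison would give $(2j-1)/(2n)\le\rho(1/m)$, contrary to our assumption. Hence $\nu>0$.

Let $T\tilde u_i$ be the $j-1$ interior zeros of the eigenfunction. On each nodal interval it is the ground state. For $y$ vanishing at these points, $\int(m\dot y^2-Qy^2)$ is therefore at least $\nu\int y^2$. It is also at least $m\int\dot y^2-\int y^2$. Together these bounds give

$$
\int_0^T(m\dot y^2-Qy^2)\,dt\ge2\kappa\|y\|^2
$$

for some $\kappa>0$. Consequently there is $0<d<\|\psi\|/2$ such that $\mathcal R\ge\kappa\|y\|^2$ whenever $\big\||x|-|\psi|\big\|\le d$ and $\|y\|\le d$.

Now let $(q,T)\in\mathcal N_+$ with $\mu\le d/(2\pi)$. There are two cases.

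If $\big\||x|-|\psi|\big\|\le d$, then $d\le\|x\|\le2\pi$, and so $\mathcal A\ge A_++\kappa\mu^2d^2$.

Otherwise $\mathcal A_0(x)\ge A_++\kappa'(1+\|x\|^2)$, with $\kappa'>0$ independent of $x$ and $\mu$. This holds because minimising sequences have subsequences converging uniformly to minimisers, and because $\mathcal A_0(x)\ge\|x\|^2/T-4T$. Since $\mathcal R\ge-T\mu^2\|x\|^2$, we get $\mathcal A\ge A_++\kappa'$ as soon as $\mu^2\le\kappa'/T$. This proves the claim for $\mathcal N_+$.

For $T=T_-$ we exchange the roles of $x$ and $y$, and take $\tilde u_i=2i/(2j-1)$. The last interval now has half the length and a free end, and reflection reduces it to the same Dirichlet problem. The $n$th Dirichlet eigenfunction of $-d^2/dt^2-Q(t/\sqrt m)$ on $[0,T_-]$ extends to a solution with on average $2n/(2j-1)>\rho(m)$ zeros per period. Its eigenvalue is therefore positive, and its zeros define the $u_i$. The same estimates apply with $1/\mu$ small. ∎

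From now on we fix the sign for which $A_\pm$ is larger, taking either one in case of equality. We write $\mathcal N$ and $T_*$ for the corresponding set and time. Thus

$$
\beta:=\inf_{\mathcal N}\mathcal A>\max(A_+,A_-)>0. \tag{13}
$$

### 4.3. A family of paths that always meets the barrier

Let $v=(\xi,\eta)$, where

$$
\xi\in\operatorname{span}\{\sin i\pi u:1\le i\le n\},\qquad \eta\in\operatorname{span}\{\sin(i-\tfrac12)\pi u:1\le i\le j\}.
$$

These are trigonometric polynomials on $\mathbb R/4\mathbb Z$ of degrees at most $2n$ and $2j-1$. So $z(\xi)\le4n$ if $\xi\ne0$, and $z(\eta)\le4j-2$ if $\eta\neq0$.

Define $q_v\in H$ by $\varphi=\pi\tanh(\xi+\eta)$ and $\theta=\pi\tanh(\xi-\eta)$, that is,

$$
x=\frac{\pi\sinh2\xi}{\cosh2\xi+\cosh2\eta},\qquad y=\frac{\pi\sinh2\eta}{\cosh2\xi+\cosh2\eta}.
$$

Then $x$ has the same zeros as $\xi$, and $y$ has the same zeros as $\eta$.

For $v\neq0$, both $\xi+\eta$ and $\xi-\eta$ are nonzero almost everywhere. Compactness of the unit sphere and dominated convergence show that $\int_0^1V(q_v)\,du\to4$ as the $L^2$ norm $\|v\|_2$ tends to infinity.

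Since $E<4$, we can choose a closed ball $B$ about $0$ with $\int_0^1V(q_v)\,du>E$ on $\partial B$. We then choose $T_1>T_*$ so large that $\mathcal A(q_v,T_1)<0$ on $\partial B$. Let $T_v$ be the affine function of $\|v\|_2$ that equals $T_*/2$ at $0$ and $T_1$ on $\partial B$.

**Lemma 3.** *For every $s\ge0$ there is $v\in B$, with $\xi\ne0$ and $\eta\neq0$, such that $\Phi^s(q_v,T_v)\in\mathcal N$.*

*Proof.* This is an argument of Borsuk–Ulam type. Write $\Phi^s(q_v,T_v)=(x,y,T)$ and put

$$
\Psi_s(v)=\big((x(u_i))_i,\ (y(\tilde u_i))_i,\ \|y\|-\mu\|x\|,\ T-T_*\big)\in\mathbb R^{n+j}.
$$

We need a zero of $\Psi_s$. This map is equivariant under the group $\Gamma=\mathbb Z_2^2$, which changes the signs of $\xi$ and $\eta$ and of the first two blocks of components.

There is no zero on $\partial B$, because the action stays negative there. Suppose that a zero had $\xi=0$ or $\eta=0$. The third block would force $x=y=0$, and hence $v=0$. But along the flow line of $v=0$ we have $g=-ET<0$, so $T\le T_*/2$, which is a contradiction.

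Thus, for $s$ in a bounded interval, all zeros lie in a compact subset of

$$
B^\circ=\{v\in\operatorname{int}B:\ \xi\ne0,\ \eta\ne0\}.
$$

The group $\Gamma$ acts freely on $B^\circ$. So $\Psi_s$ is a section of a vector bundle of rank $n+j$ over the $(n+j)$-manifold $B^\circ/\Gamma$. Its number of zeros modulo 2, counted after a small generic perturbation, is invariant under homotopies with compact zero set.

To compute this number, deform $\Psi_0$ linearly to

$$
v\mapsto\big((\xi(u_i))_i,\ (\eta(\tilde u_i))_i,\ \|\eta\|_2-\|\xi\|_2,\ T_v-T_*\big).
$$

No zero appears outside $B^\circ$. Indeed, the last component is nonzero at $0$ and on $\partial B$. Where exactly one of $\xi,\eta$ vanishes, the third block keeps a fixed nonzero sign.

The conditions $\xi(u_i)=0$ define a line, since otherwise we could impose one more zero in $(0,1)$ and violate $z(\xi)\le4n$. The same holds for $\eta$. The final map therefore has exactly one $\Gamma$-orbit of zeros, and these zeros are nondegenerate. The count is 1, so every $\Psi_s$ has a zero. ∎

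### 4.4. Convergence to a synchronised solution

Apply Lemma 3 at the times $s=r\in\mathbb N$ to obtain points $v_r$. Let $v$ be a limit point of these.

On $\mathcal N$ we have $z(x)\ge4n$ and $z(y)\ge4j-2$. At $s=0$ the opposite inequalities hold. By monotonicity, the flow line of $v_r$ satisfies (12) and $\mathcal A\ge\beta$ for all $0\le s\le r$.

The flow line $(q(s),T(s))$ of $v$ therefore has two properties for every $s>0$: its action is at least $\beta$, and $q(s)$ is a $C^1$ limit of paths satisfying (12).

Along this flow line $g\ge\mathcal A-2ET\ge\beta-2ET$. Hence $T$ increases whenever it is small, and it is bounded away from zero. By (11) there are times $s_i\to\infty$ such that the corresponding paths $q_i:[0,T_i]\to\mathbb R^2$ satisfy

$$
g_i\to0,\qquad \int_0^{T_i}|f_i|^2\,dt\to0,\qquad\text{where } f_i=\ddot q_i+F(q_i).
$$

The identity $2\int|\dot q|^2dt=\mathcal A+g$ bounds $\int|\dot q_i|^2dt$. The energy $e_i(t)=|\dot q_i|^2+V(q_i)$ has mean value $E+g_i/T_i$, and $|\dot e_i|\le2|\dot q_i||f_i|$. By the Cauchy–Schwarz inequality, $e_i\to E$ uniformly.

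In particular, $\dot q_i$ is uniformly bounded and $\ddot q_i$ is bounded in $L^2$ on unit intervals. Subsequences therefore converge locally in $C^1$ to solutions of (4) of energy $E$.

*The times $T_i$ are bounded.* Suppose that $T_i\to\infty$ along a subsequence. Take limits of $q_i(t)$ and of $q_i(T_i-t)$, shifting $y$ by multiples of $2\pi$ in the second case. We obtain solutions $q^0$ and $q^1$ on $[0,\infty)$, of energy $E$, with

$$
q^0(0)=0,\qquad x^1(0)=\dot y^1(0)=0,\qquad \int_0^\infty\big(|\dot q^0|^2+|\dot q^1|^2\big)\,dt<\infty .
$$

Their accelerations are bounded, so their velocities tend to zero. Their limit sets on the torus thus consist of equilibria. Equilibria are isolated, so each solution converges to one. This is impossible unless $E=2$.

For $E=2$, the equilibria are saddle-centres with eigenvalues $\pm m^{-1/4}$ and $\pm im^{-1/4}$. The energy has a strict local minimum on the centre manifold. Hence the only nonconstant orbits converging to such an equilibrium are the two branches of its one-dimensional stable manifold.

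Point reflection exchanges these two branches, and line reflections relate all the saddles. So $q^1$ is a symmetric image of $q^0$, up to a time shift. It follows that $x^0(t_1)\in\pi\mathbb Z$ and $\dot y^0(t_1)=0$ for some $t_1\in\mathbb R$.

If $t_1=0$, then $q^0$ is the periodic in-phase mode. If $t_1\ne0$, then (R1) and (R2) make $|\dot q^0|$ even about two different times, and hence periodic. Both alternatives contradict $\dot q^0\to0$, since $|\dot q^0(0)|^2=2$. Thus the $T_i$ are bounded.

*The limit has the required zeros.* A subsequence now converges in $C^1$ to a solution $(q,T)$ of (4), (9), with energy $E$ and action at least $\beta$. This solution is itself a $C^1$ limit of paths satisfying (12).

Each component solves a linear second-order equation. So it either vanishes identically or has only simple zeros, and in the latter case it has the number of zeros prescribed in (12).

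The components cannot both vanish, because $E>0$. If exactly one vanished, $q$ would be a normal mode with $T=T_\pm$ and action $A_\pm$, contradicting (13). Hence (12) holds. Together with Lemma 1, this proves Theorem 1(a). ∎

The interval $I(c,E)$ contains infinitely many ratios $(2j-1)/(2n)$, and different ratios give different closed orbits in the plane. A closed curve has only finitely many lattice translates through the origin. This proves Theorem 1(b) for $E<4$.

## 5. The case of rotating phases

Let $E>4$. Solutions of energy $E$ are then reparametrised geodesics of the complete Jacobi metric $(E-V)(dx^2+m\,dy^2)$ on $\mathbb R^2$. We use classical arguments about minimal geodesics, which go back to Morse and Hedlund [15].

For $i\ge1$ put

$$
P_i=\big((i+\tfrac12)\pi,\tfrac\pi2\big)\ \text{ if }c>0,\qquad P_i=(i\pi,0)\ \text{ if }c<0 .
$$

Take a shortest geodesic from the line $x=0$ to $P_i$. It gives a solution with $x(0)=\dot y(0)=0$ and $q(T)=P_i$. By (R1) and (R2),

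$$
q(t+2T)=2P_i+(x(t),-y(t)). \tag{14}
$$

In both cases this is (2) with $\tau=2T$.

Suppose that these solutions form only finitely many orbits modulo $2\pi$. Then one of these periodic orbits contains arbitrarily long minimising segments. By periodicity, every segment of its lift $q$ to the plane is minimising. We show that this is impossible.

### 5.1. Positive coupling

Put $p(\phi)=\sqrt{E-2+2\cos\phi}$ and $\ell=\int_0^{2\pi}p\,d\phi$. The line $y=0$ has Jacobi length $\ell$ for each increase of $x$ by $2\pi$.

We have $E-V=\frac12(p(\varphi)^2+p(\theta)^2)$ and $m>1$. Hence

$$
\tfrac12\big(p(\varphi)\dot\varphi+p(\theta)\dot\theta\big)\le\sqrt{E-V}\sqrt{\dot x^2+\dot y^2}\le\sqrt{E-V}\,|\dot q|,
$$

and the second inequality is strict wherever $\dot y\ne0$. The component $y$ is not constant, because $y\equiv\pi/2$ would force $\cos x\equiv0$ in (4).

By (14), both angles increase by $2\pi(2i+1)$ in time $4T$. The length over this time therefore exceeds $(2i+1)\ell$ by a fixed positive amount. Over many periods it is shorter to move to the line $y=0$, follow it, and move back. This contradicts minimality.

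### 5.2. Negative coupling

By (14), $q$ meets the line $y=0$ infinitely often. If $y\not\equiv0$, these crossings are transversal. Reflect the piece between two crossings in this line. A longer segment containing that piece is then replaced by a curve with the same length and the same endpoints, but with corners. This contradicts minimality.

If $y\equiv0$, the second variation of the action in the $y$ direction is a positive multiple of $\int(m\dot\eta^2-\eta^2\cos x)\,dt$. For the periodic function $\eta=\dot x$, one period contributes $(m-1)\int\ddot x^2dt<0$.

Cutting off $\eta$ outside a long interval gives a variation with fixed endpoints that lowers the action. The action is at least twice the Jacobi length, with equality on solutions of energy $E$. The variation therefore also lowers the length, which again contradicts minimality.

This completes the proof of Theorem 1. ∎

## 6. Conclusion

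Time-shifted synchronisation of the axion and the junction requires neither small amplitudes nor a specially chosen coupling constant. For every $c>-1/2$ with $c\ne0$, it occurs on infinitely many orbits at each positive energy $E\neq4$. At the couplings singled out by Yan and Beck, their frequency ratio $(2j-1)/(2n)$ is realised by an exact nonlinear solution at every energy $0<E<4$.

In the linear theory one tunes the coupling, and all initial velocities then give synchronised motion. In Theorem 1 the coupling is arbitrary, and one tunes the initial data instead. Theorem 2 shows, in addition, that closed cardioid orbits recur infinitely often as $c\to0^+$, at couplings given by (5).

We have not treated the single level $E=4$, where the Jacobi metric degenerates, nor the stability of the synchronised orbits. Unequal frequencies, dissipation and magnetic fields also lie outside these results.

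## References

[1] C. Beck, Testing axion physics in a Josephson junction environment, Mod. Phys. Lett. A 26 (2011) 2841; arXiv:1110.5871.

[2] J. Yan, C. Beck, Nonlinear dynamics of coupled axion-Josephson junction systems, Physica D 403 (2020) 132294; arXiv:1808.09417.

[3] R. Grimaudo et al., Josephson-junction-based axion detection through resonant activation, Phys. Rev. D 105 (2022) 033007.

[4] D. G. Aronson, M. Golubitsky, J. Mallet-Paret, Ponies on a merry-go-round in large arrays of Josephson junctions, Nonlinearity 4 (1991) 903–910.

[5] C. García-Azpeitia, Traveling and standing waves in coupled pendula and Newton's cradle, arXiv:1503.07391.

[6] U. Hryniewicz, A. Momin, P. A. S. Salomão, A Poincaré–Birkhoff theorem for tight Reeb flows on $S^3$, Invent. Math. 199 (2015) 333–422.

[7] C. Grotta-Ragazzo, L. Liu, P. A. S. Salomão, Non-resonant Hopf links near a Hamiltonian equilibrium point, arXiv:2503.03226.

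[8] A. Abbondandolo, Lectures on the free period Lagrangian action functional, arXiv:1309.0149; G. Contreras, The Palais–Smale condition on contact type energy levels for convex Lagrangian systems, Calc. Var. 27 (2006) 321–395.

[9] S. Angenent, Curve shortening and the topology of closed geodesics on surfaces, Ann. of Math. 162 (2005) 1187–1241.

[10] J. Wei, T. Weth, Radial solutions and phase separation in a system of two coupled Schrödinger equations, Arch. Ration. Mech. Anal. 190 (2008) 83–106.

[11] H. Li, Z.-Q. Wang, Multiple nodal solutions having shared componentwise nodal numbers for coupled Schrödinger equations, arXiv:2005.13860.

[12] M. Horváth, On the first two eigenvalues of Sturm–Liouville operators, Proc. Amer. Math. Soc. 131 (2003) 1215–1224; M. Kiss, Eigenvalue ratios of vibrating strings, Acta Math. Hungar. 110 (2006) 253–259.

[13] D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Mathematics 840, Springer, 1981.

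[14] S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988) 79–96.

[15] G. A. Hedlund, Geodesics on a two-dimensional Riemannian manifold with periodic coefficients, Ann. of Math. 33 (1932) 719–739.
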